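\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sspan}[1]{\langle #1\rangle}


\begin{document}

\title[On the space of transverse fibrations]{On the space of fibrations transverse to a submanifold with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the possible spaces of holomorphic fibrations transverse to a compact submanifold with ample normal bundle, in every dimension and codimension. We deduce criteria for the neighborhood to be that of a linear subspace, or of a diagonal in a product of projective spaces.

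\smallskip
\noindent{\bf R\'esum\'e.}
Nous d\'eterminons, en toute dimension et codimension, les espaces possibles de fibrations holomorphes transverses \`a une sous-vari\'et\'e compacte \`a fibr\'e normal ample.
\end{abstract}

\maketitle

\section{Introduction (version fran\c{c}aise abr\'eg\'ee)}

Soit $Y$ une sous-vari\'et\'e compacte connexe de dimension $m$, \`a fibr\'e normal ample, d'une vari\'et\'e complexe $X$ de dimension $n$. Si le germe $(X,Y)$ porte deux fibrations transverses, alors $Y\simeq\Pp^m$. Nous montrons que toutes ces fibrations proviennent alors, par projection lin\'eaire, d'un nombre fini de submersions $X\to\Pp^{n_j}$, et nous donnons la liste exacte des suites $(n_j)$ possibles. Le cas $(m,n)=(1,2)$ est d\^u \`a Falla Luza et Loray \cite{FL}.

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$ containing a compact connected submanifold $Y$ of dimension $m$, $0<m<n$, with ample normal bundle $N$. A \emph{transverse fibration} is a germ of holomorphic retraction $(X,Y)\to Y$. Our aim is to describe the set of all of them.

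For a rational curve in a surface, the germs $(X,Y)$ have infinite dimensional moduli \cite{HK,Mish}, but few fibrations. Falla Luza and Loray \cite{FL,FL2} proved that only the line in $\Pp^2$ has three of them, and that the diagonal of $\Pp^1\times\Pp^1$ is the only curve with $Y^2>1$ having two. Their proof relies on normal forms of cocycles; Falla Luza and Sad \cite{FS} gave another one, using tangency curves. We treat all dimensions and codimensions. Our main result is

\begin{thm}\label{main}
If $Y\not\simeq\Pp^m$, there is at most one transverse fibration. If $Y\simeq\Pp^m$, there are finitely many germs of submersions
$$\varphi_j:(X,Y)\to\Pp^{n_j},\qquad j=1,\dots,k,$$
each embedding $Y$ as a linear subspace, such that every transverse fibration is, in a unique way, one of the $\varphi_j$ followed by a linear projection onto $\varphi_j(Y)\simeq Y$. Thus the set of transverse fibrations is
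$$\CC^{(m+1)(n_1-m)}\sqcup\dots\sqcup\CC^{(m+1)(n_k-m)}.$$
Call $(n_1,\dots,n_k)$ the \emph{type} of the germ. A nonempty sequence of integers $n_j\ge m$ is the type of a germ of dimension $n$ if, and only if, one of the following holds:
\begin{itemize}
\item $m\ge2$ and $n_1+\dots+n_k\le n$;
\item $m=1$, some $n_j\ge2$, and $\sum_j(n_j-1)+\frac12\#\{j: n_j=1\}\le n-1$;
\item $m=1$, all $n_j=1$, and $2k+1\le3n$.
\end{itemize}
\end{thm}

For instance, the nonempty types of rational curves in threefolds are $(1)$, $(1,1)$, $(1,1,1)$, $(1,1,1,1)$, $(2)$, $(2,1)$, $(2,1,1)$, $(2,2)$ and $(3)$.

The map $\Phi=(\varphi_1,\dots,\varphi_k)$ has generic rank $n$ exactly when the fibrations have no common tangent direction at a general point. In that case we have the following rigidity statement, where $\deg N$ is the degree on a line of $Y$.

\begin{thm}\label{rigid}
Assume that $Y\simeq\Pp^m$ and that $\Phi$ has generic rank $n$. Then $\deg N\le n-m+k-1$. Equality holds if, and only if, $\Phi$ identifies $(X,Y)$ with the neighborhood of a diagonal $\Pp^m$ in $\Pp^{n_1}\times\dots\times\Pp^{n_k}$. It always holds when $k=1$, and when $k=2$ and $m\ge2$.
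\end{thm}

For $(m,n)=(1,2)$ the types are $(1)$, $(1,1)$ and $(2)$, and we recover the theorem of \cite{FL}. In higher dimension we get in particular

\begin{cor}\label{high}
Assume $m\ge2$.
\begin{itemize}
\item If the number of transverse fibrations is finite, it is at most $\lfloor n/m\rfloor$, and this bound is attained.
\item If $n=m+1$ and there are two transverse fibrations, then $(X,Y)$ is the neighborhood of a hyperplane in $\Pp^{n}$.
\item If $n=2m$ and there are exactly two, then $(X,Y)$ is the neighborhood of the diagonal in $\Pp^m\times\Pp^m$.
\end{itemize}
\end{cor}

The first sentence of Theorem \ref{main} follows at once from a theorem of Liu \cite{Liu}. The rest comes from a normal form for the algebraic relations between sections of line bundles of degree one: they are multilinear, and are arranged along a forest (Theorem \ref{forest}). On projective manifolds, divisors of degree one on a quasi-line were studied by Ionescu and Naie \cite{IN}, and our simplest examples occur among the conic-connected manifolds of Ionescu and Russo \cite{IR}. We use a deletion--contraction argument for cohomology; arguments of this kind are known for hyperplane arrangements (see \cite{Eur}). We do not address the finer question of which types occur for a prescribed bundle $N$.

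\section{Line bundles of degree one}\label{sec:one}

Two distinct retractions first differ at some order $j\ge1$ along $Y$, and their difference defines a nonzero map $\mathrm{Sym}^jN\to T_Y$. The bundles $\det N$ and $\mathrm{Sym}^jN$ are ample. By \cite[Corollary 1.2]{Liu}, a projective manifold whose tangent bundle receives a nonzero map from an ample vector bundle is a projective space. So \emph{from now on $Y=\Pp^m$}. All objects on $X$ are germs along $Y$, and we shrink $X$ freely.

We call \emph{lines} the lines of $Y$ and their small deformations in $X$. On a line $\ell$ the bundle $T_X|_\ell$ is ample, that is, $H^1(T_X|_\ell(-2))=0$. Deformation theory \cite{Kod} then gives the following facts. Lines form a smooth connected family, with submersive evaluation map. The lines through any given point near $Y$ cover a nonempty open set. A general line avoids any given analytic set of codimension $2$. The \emph{degree} of a line bundle is its degree on lines.

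\begin{lemma}\label{mult}
A nonzero section of a line bundle of degree $d$ has multiplicity at most $d$ at every point. In particular $d\ge0$, and if $d=0$ the bundle is trivial and $h^0=1$. Two effective divisors of degree one with a common component are equal.
\end{lemma}

\begin{proof}
A section of multiplicity greater than $d$ at $p$ vanishes on all the lines through $p$, hence identically. In the last assertion, the common part has positive degree, so the residual divisors have degree $\le0$ and are empty.
\end{proof}

Let $\LL$ be the set of isomorphism classes of line bundles $L$ of degree one such that $V_L=H^0(X,L)$ has dimension at least $2$. By the lemma, $V_L$ injects into the space of $1$-jets at each point of $Y$. Hence $\dim V_L=n_L+1$ with $n_L\le n$, the base locus has codimension at least $2$, and
$$\varphi_L:X\dashrightarrow\Pp^{n_L}$$
is a submersion outside of it. We call $L$ \emph{free} if the restriction $V_L\to H^0(Y,\OO(1))$ is onto. Then $\varphi_L$ is holomorphic and embeds $Y$ linearly.

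A retraction $f$ determines the free class $L=f^*\OO(1)$ and a right inverse of this restriction map. Conversely each right inverse defines a retraction, and distinct ones define distinct retractions since the automorphisms of $L$ are constant. Therefore \emph{the maps $\varphi_j$ of Theorem \ref{main} are the $\varphi_L$ with $L$ free}. It remains to show that they are finite in number and to find the possible types. The classes which are not free will be needed in the proof.

Let $\PP_L$ be the set of quotients $s/s'$ of independent sections of $L$. The disjoint union $\PP=\bigsqcup_L\PP_L$ consists of the meromorphic functions having degree one on a general line. The \emph{class} $L$ of such a function is that of its polar divisor.

Linear algebra on meromorphic $1$-forms will be done over the field of meromorphic functions. For $S\subset\PP$, let $\sspan{S}$ be the span of the $dy$, $y\in S$. The space $U_L=\sspan{\PP_L}$ has dimension $n_L$: independent sections $s_0,\dots,s_r$ give independent forms $d(s_i/s_0)$. We shall use the following remark twice.
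\begin{itemize}
\item[$(*)$] If each $dy$, $y\in\PP_L$, lies in one of finitely many subspaces, then $U_L$ lies in one of them.
\end{itemize}
Indeed, $s'ds-s\,ds'$ is bilinear in $(s,s')$, so each subspace defines an algebraic subset of the irreducible variety $V_L\times V_L$.

For a finite nonempty set $S\subset\PP$, let $Z_S$ be the Zariski closure of the image of $X$ in $(\Pp^1)^S$. A \emph{model} of $S$ is a projective resolution $W\to Z_S$, together with the induced meromorphic map $\psi:X\dashrightarrow W$. This map is holomorphic near a general line $\ell$, and embeds it.

\begin{lemma}\label{model}
We have $\dim W=\dim\sspan{S}=:\rho$. For a general line, $-K_W\cdot\psi(\ell)\ge\rho+1$, and in case of equality $\psi^*T_W|_\ell=T_\ell\oplus\OO(1)^{\rho-1}$.
\end{lemma}

\begin{proof}
We use Siegel's classical counting argument. Near a general point of $X$, the image in $(\Pp^1)^S$ is a germ of manifold of dimension $\rho$. By Lemma \ref{mult}, a form of multidegree $(d,\dots,d)$ whose restriction to this germ has multiplicity greater than $d|S|$ vanishes on $Z_S$. So the Hilbert function of $Z_S$ is $O(d^\rho)$, and $\dim Z_S=\rho$. Now $T_X|_\ell\to\psi^*T_W|_\ell$ is generically onto. Hence $\psi^*T_W|_\ell$ is ample, and it contains $T_\ell=\OO(2)$.
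\end{proof}

Divisors and sections extend through codimension $2$. Thus a line bundle $D$ on $W$ gives a line bundle $\psi^*D$ on $X$, of degree $D\cdot\psi(\ell)$, and $H^0(W,D)$ injects into $H^0(X,\psi^*D)$.

\section{Multilinear relations}

A \emph{relation} between finitely many functions means a linear relation between their differentials, and a \emph{circuit} is a minimal dependent set. We also use these notions modulo a given space of $1$-forms.

Suppose that the relations of $S$ form a plane and that every element occurs in some relation. Each element then defines a nonzero linear form on this plane, namely its coefficient. Grouping proportional forms, we get a partition $S=P_1\sqcup\dots\sqcup P_t$, and the circuits of $S$ are the sets $S\setminus P_i$. When $t\ge3$ we call $S$ a \emph{double circuit with $t$ parts}, borrowing a term from matroid theory.

\begin{lemma}\label{adjoint}
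Let $W$ be a connected projective manifold and let $(f_j):W\to(\Pp^1)^S$ be a morphism, generically finite onto its image. Set $H_j=f_j^*\OO(1)$, $H_S=\sum_{j\in S} H_j$ and $h(W,S)=h^0(K_W+H_S)$.
\begin{enumerate}
\item If $S$ is a circuit and $i\in S$, then $h(W,S)\ge\deg\big(W\to(\Pp^1)^{S\setminus i}\big)\ge1$.
\item If $S$ is a double circuit with $t$ parts, then $h(W,S)\ge t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f_j$ is not constant and occurs in a relation. Then $H_{S\setminus j}$ is nef and big, so $H^1(K_W+H_{S\setminus j})=0$ by the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz}. Restriction to a general fiber of $f_j$ gives
\begin{equation}\label{dc}
h(W,S)=h(W,S\setminus j)+\sum_G h(G,S\setminus j),
\end{equation}
where $G$ runs over the components of the fiber. At a general point of each $G$, the relations on $G$ are obtained from those on $W$ by forgetting the $j$-th coefficient.

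Assertion (1) is trivial when $W$ is a point. It follows in general by induction, using \eqref{dc} with $j\ne i$.

For (2) we use induction on $|S|$. If some part has at least two elements, take $j$ in it. Then $S\setminus j$ is a double circuit with $t$ parts on $G$, and we are done. Otherwise $|S|=t$, and $S\setminus j$ is a circuit on $W$, so that $h(W,S\setminus j)\ge1$. Moreover $h(G,S\setminus j)\ge t-2$, because $G$ is a point if $t=3$, and $S\setminus j$ is a double circuit with $t-1$ parts on $G$ if $t>3$.
\end{proof}

\begin{prop}\label{circuit}
If $A\subset\PP$ is a circuit, then $Z_A$ is a hypersurface of multidegree $(1,\dots,1)$, and a model of $A$ satisfies $\psi^*T_W|_\ell=T_\ell\oplus\OO(1)^{|A|-2}$ for general $\ell$.
\end{prop}

\begin{proof}
The bundle $\psi^*(K_W+H_A)$ has degree $\le0$ by Lemma \ref{model}, and has a nonzero section by Lemma \ref{adjoint}. So its degree is $0$ and $h(W,A)=1$. The same two lemmas now give the two assertions.
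\end{proof}

We call a circuit of $\PP$ \emph{mixed} if it is not contained in a single $\PP_L$.

\begin{cor}\label{pure}
\begin{enumerate}
\item If $y\in\PP$ and $dy\in U_L$, then $y\in\PP_L$.
\item A mixed circuit has at least $4$ elements.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By the proposition, $y$ is a rational function of the affine coordinates of $\varphi_L$. Write it as a quotient of coprime forms of degree $d$ on $\Pp^{n_L}$. Since $\varphi_L$ is a submersion outside codimension $2$, a general line avoids their common zeros in $X$. So $y$ has degree $d$ on this line, and $d=1$.

(2) Circuits with two elements are covered by (1). If $|A|=3$, the model $W$ is birational to $\Pp^1\times\Pp^1$, and $D=\psi(\ell)$ is a smooth rational curve with $D^2=1$. As $H^1(\OO_W)=0$, we get $h^0(W,D)=3$. Hence $M=\psi^*D\in\LL$, and the quotients of these three sections span the plane $\sspan{A}$. By (1), $A\subset\PP_M$.
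\end{proof}

The next proposition produces a class of $\LL$ out of two overlapping circuits.

\begin{prop}\label{hub}
Let $S\subset\PP$ be a double circuit with parts $P_1,\dots,P_t$. There are $M\in\LL$ and an independent set $Q\subset\PP_M$, with $|Q|=t-2$ and $\sspan{Q}\subset\sspan{S}$, such that
\begin{enumerate}
\item every part with a single element is contained in $\PP_M$;
\item every part is a circuit modulo $\sspan{Q}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a model $W$ of $S$; it has dimension $|S|-2$. Put $D=K_W+H_S$ and $M=\psi^*D$. We have $\deg M\le1$ and $h^0(W,D)\ge t-1\ge2$. So $\deg M=1$ and $M\in\LL$. Choose independent sections $s_0,\dots,s_{t-2}$ of $D$, and let $Q$ consist of the $s_a/s_0$, $a\geq1$.

If $P_i=\{y\}$, the circuit $S\setminus y$ spans $\sspan{S}$. By Lemma \ref{adjoint}, $D-H_y$ has a nonzero section. Its pull-back has degree $0$, hence is trivial. This proves (1).

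We claim that $\sspan{Q}\subset\sspan{S\setminus P_i}$ for each $i$. This is clear if $|P_i|=1$. Otherwise, let $G$ be a component of a general fiber of $W\to Z_{S\setminus P_i}$. It maps birationally onto a hypersurface $G'\subset(\Pp^1)^{P_i}$. Take $l\ne i$, and specialize the multilinear equation of the circuit $S\setminus P_l$ to this fiber. The result is not zero, because the functions of $S\setminus(P_i\cup P_l)$ are independent and take general values. So $G'$ has degree at most one in each variable. By adjunction, the inverse of $\omega_{G'}\otimes\OO(1,\dots,1)$ is globally generated, where $\omega_{G'}$ is the dualizing sheaf. The direct image of $K_G$ injects into $\omega_{G'}$, whence
$$h^0(G,D|_G)=h^0(G,K_G+H_{P_i})\le h^0\big(G',\omega_{G'}\otimes\OO(1,\dots,1)\big)\le1.$$
Thus the functions of $Q$ are constant on $G$, which proves the claim.

The relations of $S$, restricted to the coefficients in $P_i$, form a line $R_i$, spanned by a vector with no zero entry. By the claim, a relation of $S$ modulo $\sspan{Q}$ agrees on $P_i$ with a true relation. So the space of relations modulo $\sspan{Q}$ is contained in $R_1\oplus\dots\oplus R_t$. Its dimension is $2+|Q|=t$. The two spaces are therefore equal, and (2) follows.
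\end{proof}

\section{Normal Form}

A \emph{forest} on a finite set is a family of subsets with at least two elements, called \emph{edges}, such that the incidence graph of elements and edges has no cycle.

\begin{thm}\label{forest}
The set $\LL$ is finite, and it carries a forest $\EE$ with the following properties.
\begin{enumerate}
\item For $e\in\EE$, the Zariski closure of the image of $X$ in $\prod_{L\in e}\Pp^{n_L}$ is a hypersurface $\{F_e=0\}$ of multidegree $(1,\dots,1)$.
\item The Zariski closure of the image of $X$ in $\prod_{L\in\LL}\Pp^{n_L}$ is a component of $\bigcap_e\{F_e=0\}$, of dimension $\sum_Ln_L-|\EE|\le n$.
\item Each edge $e$ is the set of classes of some mixed circuit. We have $\sum_{L\in e}n_L\ge4$, and if $|e|=2$ then both $n_L$ are at least $2$.
\end{enumerate}
\end{thm}

For $\Ss\subset\LL$, write $\PP_\Ss=\bigcup_{L\in\Ss}\PP_L$ and $U_\Ss=\sspan{\PP_\Ss}$. We call $\Ss$ \emph{closed} if every $y\in\PP$ with $dy\in U_\Ss$ belongs to $\PP_\Ss$. We will need the following lemma.

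\begin{lemma}\label{split}
Let $\Ss$ be closed, let $A\subset\PP_\Ss$ be a mixed circuit of least cardinality, and let $e$ be its set of classes. There is a partition $\Ss=\bigsqcup_{L\in e}\Ss_L$ into closed sets, with $L\in\Ss_L$, such that the kernel of $\bigoplus_{L\in e}U_{\Ss_L}\to U_\Ss$ is the line given by the relation of $A$.
\end{lemma}

\begin{proof}
Put $A_L=A\cap\PP_L$. Write the relation of $A$ as $\sum_{a\in A}\omega_a=0$, with $\omega_a$ a nonzero multiple of $da$. A form $u=\sum u_a\omega_a\in\sspan{A}$ is then a function $a\mapsto u_a$ on $A$, taken modulo constant functions. We say that $u$ is \emph{attached to $L$} if it is represented by a function which is injective on its support $T$, where $\emptyset\ne T\subset A_L$ and $|A\setminus T|\ge2$. In this case $A\setminus T$ is the only level set with more than one element, so $L$ is determined by $u$.

\smallskip
\emph{Step 1. Let $P\subset\PP_\Ss$ be a circuit modulo $\sspan{A}$, with relation $\sum_{y\in P}c_y\,dy=u\in\sspan{A}$. If $u\ne0$, then $u$ is attached to some class.}

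If $P$ meets $A$, it has a single element and the assertion is clear, since $|A|\ge4$. Otherwise $A\cup P$ is a double circuit, whose $t$ parts are $P$ and the level sets of $u$. Take $M$ and $Q$ as in Proposition \ref{hub}. We have $M\in\Ss$ since $\Ss$ is closed. As $A$ is mixed, some level set $B$ is not contained in $\PP_M$. The set $B$ is independent, and it is a circuit modulo $\sspan{Q}$. So $B\cup Q$ contains a circuit which contains $B$ and meets $Q$. This circuit is mixed, whence $|A|\le|B|+t-2$. Consequently each of the $t-2$ other level sets has a single element. These elements lie in $\PP_M$, while $|B|\ge2$, both by Proposition \ref{hub}(1). Thus $u$ is attached to $M$.

\smallskip
\emph{Step 2. If $u$ and $u'$ are attached to distinct classes $L$ and $L'$, then $u+u'$ is nonzero and is attached to no class.}

The supports $T$ and $T'$ are disjoint. The function $u+u'$ has support $T\cup T'$ and takes each nonzero value at most twice. It is not constant, as $|A|\ge4$. Suppose that it is attached to $L''$, and let $B$ be its only level set with more than one element, so that $A\setminus B\subset\PP_{L''}$. Since $T\cup T'$ meets two classes, $B$ is not the zero set. Hence $B=\{a,a'\}$ with $a\in T$, $a'\in T'$, and the zero set has at most one element. Then $A\setminus B$ meets $T\cup T'$; say it meets $T$. We get $L''=L$ and $A\setminus a'\subset\PP_L$. So $da'\in U_L$, contradicting Corollary \ref{pure}.

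\smallskip
\emph{Step 3. Partition of a basis.}
Choose $I\subset\PP_\Ss$ giving a basis of $U_\Ss/\sspan{A}$. For $y\in\PP_\Ss\setminus I$ write
\begin{equation}\label{fund}
dy=\sum_{z\in I(y)}c_{y,z}\,dz+u_y,\qquad I(y)\subset I,\quad c_{y,z}\ne0,\quad u_y\in\sspan{A}.
\end{equation}
By Step 1, $u_y$ is zero or is attached to a class. We claim that there is no chain $y_0,\dots,y_s$ with all $I(y_{i-1})\cap I(y_i)\ne\emptyset$ and with $u_{y_0}$, $u_{y_s}$ attached to distinct classes.

Take a shortest such chain. Then $u_{y_i}=0$ for $0<i<s$, and non-consecutive sets $I(y_i)$ are disjoint. Pick $z_i\in I(y_{i-1})\cap I(y_i)$. The relations of $I\cup\{y_0,\dots,y_s\}$ modulo $\sspan{A}$ are the combinations of the $s+1$ identities \eqref{fund}, with coefficients $\lambda_0,\dots,\lambda_s$. The absence of $z_i$ means that $\lambda_i$ is a prescribed nonzero multiple of $\lambda_{i-1}$. So the relations involving no $z_i$ form a line, and a generator has all $\lambda_i\ne0$. Its support is a circuit modulo $\sspan{A}$, with $u=\lambda_0u_{y_0}+\lambda_su_{y_s}$. This contradicts Steps 1 and 2.

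Consider the equivalence relation on $I$ generated by belonging to a common $I(y)$. By the claim, we can group its classes into a partition $I=\bigsqcup_{L\in e}I_L$ such that, whenever $\emptyset\ne I(y)\subset I_L$, the form $u_y$ is zero or is attached to $L$.

\smallskip
\emph{Step 4. Conclusion.}
Put $G_L=\sspan{A_L\cup I_L}$. Each $dy$, $y\in\PP_\Ss$, lies in some $G_L$. The kernel of $\bigoplus G_L\to U_\Ss$ is the line given by the relation of $A$. In particular $G_L\cap G_{L'}\subset\sspan{A_L}\cap\sspan{A_{L'}}$ for $L\neq L'$, and by Corollary \ref{pure} no $dy$, $y\in\PP$, lies in two of the $G_L$. By $(*)$, the sets $\Ss_L=\{M\in\Ss:U_M\subset G_L\}$ form a partition of $\Ss$, and $y\in\PP_{\Ss_L}$ if and only if $dy\in G_L$. Hence $L\in\Ss_L$, $U_{\Ss_L}=G_L$, and $\Ss_L$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forest}]
We prove the following by induction on $\dim U_\Ss\le n$. A closed set $\Ss$ is finite, and the kernel of $\bigoplus_{L\in\Ss}U_L\to U_\Ss$ has a basis $(r_e)$ indexed by a forest on $\Ss$, where $r_e$ comes from a mixed circuit, has support $e$, and spans the part of the kernel supported in $e$.

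If $\PP_\Ss$ contains no mixed circuit, the kernel is zero, since relations are spanned by those of circuits; in particular $\Ss$ is finite. Otherwise we apply Lemma \ref{split}. Each $\Ss_L$ is closed and different from $\Ss$, so $U_{\Ss_L}\ne U_\Ss$. Take the forests on the $\Ss_L$ given by induction and add the edge $e$. Since $e$ meets each $\Ss_L$ once, this is a forest, and it has the required properties.

Now take $\Ss=\LL$. By Lemma \ref{model}, applied to affine coordinates, the closure in (1) is an irreducible hypersurface $\{F_e=0\}$. The differential of $F_e$ gives a nonzero multiple of $r_e$, so $F_e$ has degree $d_L\ge1$ on each factor. In general linear coordinates, it has degree $d_L$ in every affine coordinate of $\Pp^{n_L}$. All these coordinates together then form a circuit, and $d_L=1$ by Proposition \ref{circuit}. Assertion (2) follows from Lemma \ref{model} and the fact that the $r_e$ form a basis. Finally, if $A$ is the circuit giving $e$, then $|A\cap\PP_L|\le n_L$, and (3) follows from Corollary \ref{pure}.
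\end{proof}

\section{Examples with $k$ families of fibrations transverse to $Y$}\label{sec:ex}

Fix $n_1,\dots,n_k\ge m$ and let $\Pi=\prod\Pp^{n_j}$, with hyperplane classes $H_j$. If $m\ge2$, set $Z=\Pi$. If $m=1$, choose edges in $\{1,\dots,k\}$ which contain $1$ and are otherwise disjoint, each of one of the following forms:
\begin{itemize}
\item $\{1,j\}$ with $n_1,n_j\ge2$;
\item $\{1,i,j\}$ with $n_1\ge2$ and $n_i=n_j=1$;
\item $\{1,i,j,l\}$ with $n_1=n_i=n_j=n_l=1$.
\end{itemize}
The elements of an edge other than $1$ are its \emph{leaves}. Let $Z\subset\Pi$ be defined by one general multilinear equation $F_e$ for each edge. It is smooth by Bertini's theorem.

\begin{prop}\label{ex}
The manifold $Z$ contains a submanifold $Y\simeq\Pp^m$ with ample normal bundle (possibly of rank $0$), which projects isomorphically onto a linear subspace of each factor. If $X$ is the total space of $\OO_Z(3H_1)^{\oplus r}$, $r\ge0$, and $\dim X>m$, then $Y$ has ample normal bundle in $X$ and $(X,Y)$ has type $(n_1,\dots,n_k)$.
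\end{prop}

\begin{proof}
\emph{The submanifold $Y$.} Without edges, take a diagonal $\Pp^m$. Otherwise, let $t_j$ be the first affine coordinate on $\Pp^{n_j}$, and let $C$ be the curve on which all $t_j=t$ and the other affine coordinates vanish. For $e=\{1,j_0,\dots,j_{|e|-2}\}$, consider the special equation
$$F_e=\sum_a(t_{j_a}-t_1)\prod_{b<a}t_{j_b}.$$
Along $C$ we have $dF_e=\sum_at^a(dt_{j_a}-dt_1)$. So the map $N_{C/\Pi}(-2)\to\bigoplus_e\OO(|e|-2)$ is onto on global sections, hence onto. It follows that the special variety is smooth along $C$, and that the normal bundle $N_0$ of $C$ in it satisfies $H^1(N_0(-2))=0$, that is, $N_0$ is ample. As $H^1(N_0)=0$, Kodaira's stability theorem \cite{Kod2} shows that $C$ persists for nearby general equations. The normal bundle of $Y$ in $X$ is $N_{Y/Z}\oplus\OO(3)^r$.

\smallskip
\emph{The group $\mathrm{Pic}(Z)$ is generated by the $H_j$.} Add the edges one at a time. If $j$ is a leaf of the last edge $e$, then $Z=\{\sum_ag_ax_a=0\}\subset W\times\Pp^{n_j}$. Here $W$ is defined by the other equations in the other factors, and the $g_a$ are general multilinear forms on the factors of $e\setminus j$. Let $B=\{g_0=\dots=g_{n_j}=0\}\subset W$. If $n_j\ge2$, then $Z$ is, outside codimension $2$, a $\Pp^{n_j-1}$-bundle over $W\setminus B$. If $n_j=1$, then $Z$ is the blow-up of $W$ along $B$, with exceptional class $\sum_{i\in e\setminus j}H_i-H_j$. In this case $B$ is smooth and irreducible by Bertini's theorem, since $W$ maps onto $\prod_{i\in e\setminus j}\Pp^{n_i}$, of dimension at least $3$. The assertion follows, as does the connectedness of $Z$. Moreover, for every $j\ne1$, the lines of the $j$-th factor contained in $Z$ sweep out a set of codimension at most one.

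\smallskip
\emph{The functions of degree one.} Let $y\in\PP$. On a general line, $dy:T_X|_\ell\to\OO(2)$ vanishes on the vertical subbundle $\OO(3)^r$. So $dy$ depends on the differentials of the affine coordinates of $\Pi$, and by Proposition \ref{circuit} $y$ is a rational function on $Z$. Let $D=\sum d_jH_j$ be the class of its polar divisor. Then $\sum d_j=1$. We have $D\cdot\Gamma\ge0$ for every irreducible curve $\Gamma$ not contained in the indeterminacy locus of $y$, which has codimension at least $2$. Hence $d_j\ge0$ for $j\ne1$.

Let us prove that $d_1\ge0$; this is clear if there is no edge. Let $d(e)$ be the sum, and $\mu(e)$ the minimum, of the $d_j$ over the leaves of $e$. Let $\JJ$ consist of one edge or, if $n_1\ge2$, of one or two edges. We claim that
\begin{equation}\label{mov}
d_1+\sum_{e\notin\JJ}\mu(e)\ge0.
\end{equation}

Let $Z_\JJ$ be defined by the equations of $\JJ$ in the factors that they involve. The lines of the first factor contained in $Z_\JJ$ sweep out a set of codimension at most one, dominating $\Pp^{n_1}$. They cover $Z_\JJ$ if $n_1>|\JJ|$. They cover an exceptional divisor, as above, if $n_1=1$. If $n_1=|\JJ|=2$, the product of the leaf factors of each edge dominates the dual plane. We then choose a general line of $\Pp^2$, a point on it, and values of the leaves for which both equations define that line. This gives $3+\dim Z_\JJ-4$ parameters, as required.

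We lift such a line $\lambda$, with a general point on it, to $Z$. For each $e\notin\JJ$, choose a leaf $j$ with $d_j=\mu(e)$, and fix general values in all the remaining factors. The equation $F_e=0$ asks the $j$-th component to lie in the projectivized kernel of a nonzero map $\OO_\lambda^{n_j+1}\to\OO_\lambda(1)$. This kernel is a sum of copies of $\OO$ and at most one $\OO(-1)$. So any solution over the chosen point extends to a solution of degree at most one over $\lambda$. The curves obtained sweep out a set of codimension at most one in $Z$, and their degree for $D$ is at most the left side of \eqref{mov}. This proves the claim.

From \eqref{mov} and $\sum d_j=1$ we get
$$1\ge\sum_{e\in\JJ}d(e)+\sum_{e\notin\JJ}\big(d(e)-\mu(e)\big).$$
Suppose that two edges have $d(e)>0$. If $n_1\ge2$, put both in $\JJ$. If $n_1=1$, put one in $\JJ$; the other has three leaves, so $d(e)>\mu(e)$ for it. In both cases we get $1\ge2$. So at most one edge has $d(e)>0$, and we may put it in $\JJ$. Then \eqref{mov} gives $d_1\ge0$.

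\smallskip
\emph{The type.} We have shown that $D=H_j$ for some $j$. So $y$ is constant on the components of the general fiber of $Z\to\Pp^{n_j}$, and $dy$ lies in the span $U_j$ of the differentials of the coordinates of $\Pp^{n_j}$. By Corollary \ref{pure}, $\LL$ consists of the free classes $L_j$ induced by the $H_j$. By $(*)$, we have $U_j\subset U_{L_j}\subset U_i$ for some $i$.

For $i\ne j$, the image of $Z$ in $\Pp^{n_i}\times\Pp^{n_j}$ has dimension greater than $n_i$. Indeed, if $\{i,j\}$ is an edge, the image is a hypersurface and $n_j\ge2$. Otherwise the projection is onto. To see this, solve first, in the first factor, the equations having all their leaves in $\{i,j\}$: there are at most two, and there are none unless $1\notin\{i,j\}$ and $n_1\ge2$. Then solve each remaining equation for a leaf outside $\{i,j\}$. Therefore $U_j\not\subset U_i$ for $i\ne j$. We conclude that $U_{L_j}=U_j$, so the $L_j$ are distinct and $n_{L_j}=n_j$.
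\end{proof}

{\bf All the types of Theorem \ref{main} occur.} For $m\ge2$ we have $\dim Z=\sum n_j$. For $m=1$, let $a=\#\{j:n_j=1\}$. If $a<k$, assume $n_1\ge2$ and take $k-a-1$ edges of the first form and $\lfloor a/2\rfloor$ of the second. Then $\dim Z=\sum(n_j-1)+\lceil a/2\rceil+1$. If $a=k$, take $\lfloor(k-1)/3\rfloor$ edges of the third form. Then $\dim Z=\lceil(2k+1)/3\rceil$. In each case the inequality of the theorem says that $\dim Z\le n$, and we take $r=n-\dim Z$.

\section{The case of a rational curve}

Here $m=1$. Before proving the inequalities, we exclude one kind of edge.

\begin{lemma}\label{free}
Let $\{M,L,L'\}\in\EE$, with $L$ and $L'$ free and $n_L=n_{L'}=1$. Then $M$ is free and $n_M\ge2$.
\end{lemma}

\begin{proof}
We have $n_M\ge2$ by Theorem \ref{forest}. If $M$ is not free, all its sections vanish at some $p\in Y$. Choose bases $y_0,y_1$ of $V_L$ and $z_0,z_1$ of $V_{L'}$ with $y_1(p)=z_1(p)=0$. The equation of the edge reads
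$$u_{00}y_0z_0+u_{10}y_1z_0+u_{01}y_0z_1+u_{11}y_1z_1=0,$$
with $u_{ab}\in V_M$ not all zero. It shows that $u_{00}$ has multiplicity at least $2$ at $p$, so $u_{00}=0$. Then $u_{10}y_1z_0$ vanishes on $\{z_1=0\}$. By Lemma \ref{mult}, this divisor has no component in common with that of $y_1$, of $z_0$, or of a nonzero section of $M$. So $u_{10}=0$. Likewise $u_{01}=0$, and then $u_{11}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m=1$]
Assume first that some free class has $n_L\ge2$. Let $a$ and $b\ge1$ be the numbers of classes of $\LL$ with $n_L=1$ and with $n_L\ge2$. In a forest we have $\sum_e(|e|-1)\le a+b-1$. By Theorem \ref{forest}(3), at most $b-1$ edges have two elements. Thus $2|\EE|\le a+2(b-1)$, and
$$n\ge\sum_{L\in\LL}n_L-|\EE|\ge\sum_{L\in\LL}(n_L-1)+\frac a2+1.$$
Discarding the classes which are not free only decreases the right side.

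Assume now that the $k\ge1$ free classes all have $n_L=1$. Build each tree of $\EE$ from one class, by adding edges which meet the previous classes in exactly one element. We follow the quantity
$$\Delta=3\Big(\sum n_L-\#\{\text{edges}\}\Big)-2\,\#\{\text{free classes}\}.$$
The initial class of each tree contributes at least $1$. An edge contributes $3(s-1)-2f$, where $s$ is the sum of the $n_L$ over its new classes and $f\le s$ is the number of free ones among them. This is nonnegative if $s\ge3$. It is nonnegative if $s=2$, since $f=2$ is excluded by Lemma \ref{free}. The case $s=1$ is excluded by Theorem \ref{forest}(3). In the end, $3n-2k\ge\Delta\ge1$.
\end{proof}

\section{The case of dimension at least $2$}

Our goal is to show that the forest has no edge when $m\ge2$. The holomorphic connections on a line bundle $\Lambda$ are the sections of an affine bundle $\mathcal A\to X$ modelled on $\Omega^1_X$, whose class in $H^1(\Omega^1_X)$ is the Atiyah class of $\Lambda$. The next proof borrows from the Ward correspondence of twistor theory the idea of computing a curvature on the space of lines.

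\begin{lemma}\label{ward}
Assume $m\ge2$. If the Atiyah class of $\Lambda$ vanishes in $H^1(\ell,\Omega^1_X|_\ell)$ for a general line $\ell$, then $\Lambda$ is trivial.
\end{lemma}

\begin{proof}
Let $\pi:\UU\to\DD$ be the family of lines and $\ev:\UU\to X$ the evaluation map. Since $H^0(\Omega^1_X|_\ell)=0$ for all $\ell$, the sheaf $\pi_*\ev^*\Omega^1_X$ is zero, and $R^1\pi_*\ev^*\Omega_X^1$ is a vector bundle with fibers $H^1(\Omega^1_X|_\ell)$. So the class of $\ev^*\mathcal A$ vanishes, and there is a lift $\theta:\UU\to\mathcal A$ of $\ev$. It defines a connection on $\ev^*\Lambda$. In local coordinates $x_i$ on $X$ and a local trivialization of $\Lambda$, the connection form is $\sum\theta_i\,dx_i$, with $\theta_i$ functions on $\UU$, and the curvature is
$$\Theta=\sum d\theta_i\wedge dx_i.$$

As the fibers of $\pi$ are rational curves, $\Theta$ comes from a $2$-form on $\DD$, that is, from an alternating form on each $T_\ell\DD=H^0(N_{\ell/X})$. At $(x,\ell)\in\UU$, the kernel of $d\,\ev$ projects isomorphically onto the space $K_x$ of sections vanishing at $x$. By the formula above, $K_x$ is isotropic. Since $N_{\ell/X}$ is ample, $K_x+K_{x'}=T_\ell\DD$ for $x\ne x'$. So a section $qw$, with $w\in H^0(N_{\ell/X}(-2))$ and $q\in H^0(\OO(2))$, lies in the kernel of $\Theta$ when $q$ has distinct zeros, and then for every $q$ by linearity. In particular, if $v\in\ker d\,\ev$ corresponds to a section vanishing twice at $x$, then $0=\iota_v\Theta=\sum(v\theta_i)\,dx_i$. Hence $v\theta_i=0$ for all $i$.

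These vectors $v$ form the kernel of the differential of the tangent map $\tau:\UU\to\Pp(T_X)$, $(x,\ell)\mapsto T_x\ell$. This map is a submersion, since $H^1(N_{\ell/X}(-2))=0$. So locally $\theta=\theta'\circ\tau$, for a unique $\theta'$. Moreover $\tau$ maps the manifold of pointed lines of $Y$ isomorphically onto $\Pp(T_Y)$. The germs $\theta'$ therefore glue on a neighborhood of $\Pp(T_Y)$ in $\Pp(T_X)$.

In a local trivialization of $\Pp(T_X)$, this neighborhood contains the product of an open set of $X$ with a connected neighborhood of a linear $\Pp^{m-1}\subset\Pp^{n-1}$. As $m\ge2$, holomorphic functions on the second factor are constant. Thus $\theta'$ is a holomorphic connection on $\Lambda$ near $Y$. Its curvature vanishes, because $\Omega^2_X$ has no nonzero section on a line. Since $Y$ is simply connected, $\Lambda$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m\ge2$]
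Let $A\subset\PP$ be a circuit, with model $W$, and let $y,y'\in A$. By Proposition \ref{circuit}, the map $H^1(\psi^*\Omega^1_W|_\ell)\to H^1(\Omega^1_\ell)$ is an isomorphism for general $\ell$. It sends the Atiyah class of $H_y-H_{y'}$ to the Chern class of a bundle of degree zero on $\ell$. So this Atiyah class vanishes, and so does its image in $H^1(\Omega^1_X|_\ell)$. By Lemma \ref{ward}, $\psi^*(H_y-H_{y'})$ is trivial, that is, $y$ and $y'$ have the same class. Hence no circuit is mixed, and $\EE=\emptyset$. By Theorem \ref{forest}, $\Phi$ has generic rank $\sum n_j$, and $\sum n_j\le n$.
\end{proof}

We finish with the rigidity statements, for any $m\ge1$. The computation with the Jacobian below extends the count of tangencies made for surfaces in \cite[Proposition 2]{FS}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $L_1,\dots,L_k$ be the free classes and let $\ell$ be a general line. As $T_X|_\ell$ is ample, the space $\mathrm{Hom}(T_\ell,T_X|_\ell)$ has dimension $\deg N+m+1-n$. For $v$ in this space, we have $d\varphi_j\circ v=\beta_j\,d\varphi_j|_{T_\ell}$ with $\beta_j\in\CC$, since $\varphi_j(\ell)$ is a line of $\Pp^{n_j}$. The map $v\mapsto(\beta_j)\in\CC^k$ is injective because $\Phi$ has generic rank $n$. This gives the inequality.

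Suppose that equality holds, so that this map is onto. If the $U_{L_j}$ were not independent, there would be a circuit meeting two of the $\PP_{L_j}$, say for $j=1,2$. On its model, $d\psi\circ v$ is a multiple of $d\psi|_{T_\ell}$ by Proposition \ref{circuit}. This gives $\beta_1=\beta_2$ for all $v$, which is impossible. Hence $\sum n_j=n$. The Jacobian of $\Phi$ is now a nonzero section of a line bundle of degree $(n+k)-(\deg N+m+1)=0$, so it vanishes nowhere. As $\Phi$ embeds $Y$, it is an isomorphism of germs. Conversely, the normal bundle of the diagonal has degree $n-m+k-1$.

Ampleness gives $\deg N\ge n-m$, so equality holds for $k=1$. If $k=2$, $m\ge2$ and equality fails, then $\deg N=n-m$. Every line then has normal bundle $\OO(1)^{n-1}$, so that $H^1(\Omega^1_X|_\ell)=H^1(\Omega^1_\ell)$. Lemma \ref{ward} gives $L_1\simeq L_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{high}]
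We may assume $Y\simeq\Pp^m$. The number of fibrations is finite exactly when all $n_j=m$, and it is then $k$. This gives the first item. In the other two, Theorem \ref{main} forces the types $(m+1)$ and $(m,m)$ respectively. Then $\Phi$ has generic rank $\sum n_j=n$, and Theorem \ref{rigid} applies.
\end{proof}

\end{document}
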